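\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\one}{\bm{1}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BM}{\mathbb{B}}

\title{Testing whether groups of variables can be large simultaneously, without smoothness and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The CLEF algorithm decides whether a group of variables can be large simultaneously by means of a rank-based Hill estimator of the coefficient of tail dependence. The known limit theory for this estimator requires a smooth tail dependence function, a fixed dimension and independent observations. We first find its limit law without smoothness and give a necessary and sufficient condition for the usual normal limit. When the condition fails, the limit is shifted, and the largest possible shift, which we determine exactly, diverges with the size of the group. We then replace ranks by waiting times in a randomly thinned sample. After self-normalization, the resulting Hill estimator obeys Berry--Esseen and Cram\'er-type bounds around its population value, with absolute constants, for every distribution with continuous margins and in every dimension. Its bias is controlled without smoothness, and in the smooth case its asymptotic variance can be made arbitrarily close to that of the original estimator. The test based on it controls the family-wise error of CLEF over exponentially many groups, also for absolutely regular time series, and needs no bootstrap.

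\medskip\noindent\textit{Keywords}: multivariate extremes; asymptotic dependence; Hill estimator; max-linear models; self-normalization; high dimensional data
\end{abstract}

\section{Introduction}

When many quantities are recorded at once, such as discharges along a river network or losses in a portfolio, one wants to know which of them can be extreme on the same day. For a group $\alpha\subset\{1,\ldots,d\}$, the answer is encoded in the coefficient of tail dependence $\eta_\alpha\in(0,1]$ of Ledford and Tawn \cite{LT}, which equals one if the variables in $\alpha$ are asymptotically dependent. The CLEF algorithm \cite{CS} searches for such groups, from small ones to large ones.

Chiapino, Sabourin and Segers \cite{CSS} equip CLEF with formal tests. The one they recommend rests on the asymptotic normality of a rank-based Hill estimator of $\eta_\alpha$, which they extend from the bivariate result of Draisma et al.\ \cite{DDFH}. Their theorem has three restrictions. The stable tail dependence function must have continuous partial derivatives, which excludes max-linear models. The dimension is fixed, although the algorithm performs a great many tests. Finally, the observations are independent; serial dependence in high dimensions is left open in their conclusion.

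Other work relaxes some of these restrictions for other statistics. B\"ucher, Segers and Volgushev \cite{BSV} dispense with smoothness by weakening the topology in which the empirical tail dependence function converges. This takes care of integrals over full-dimensional sets, but the Hill estimator only sees the diagonal. Lalancette, Engelke and Volgushev \cite{LEV} treat integrated M-estimators in parametric models for bivariate tails without smoothness, under both asymptotic dependence and independence. In high dimensions, the closest work is that of B\"ucher, Choi, Effertz and Volgushev \cite{BCEV}, who obtain linearizations, Gaussian approximations and a multiplier bootstrap for exponentially many empirical tail dependence functions. They assume independent observations and regular partial derivatives near the points of evaluation, and their remainder contains a term $|\alpha|/\sqrt k$, where $k$ is the number of extreme observations used.

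We make three contributions. First, we derive the limit law of the estimator in \cite{CSS} with no smoothness assumption (Theorem~\ref{th:hill}). We characterize when it is the normal law found there and determine its largest possible bias. The restriction to smooth models turns out to be real: the test of \cite{CSS} exceeds its level in a simple factor model.

Second, we modify the estimator so that the restriction disappears. Our main result, Theorem~\ref{th:main}, is a finite-sample normal approximation with relative error. It assumes nothing about the distribution except continuous margins, and neither $d$ nor $|\alpha|$ appears in its constants. Proposition~\ref{pr:bias} bounds the bias, again without smoothness, and Theorem~\ref{th:fixed} shows that the asymptotic variance of \cite{CSS} is essentially retained where it applies.

Third, we carry the approximation over to absolutely regular time series and deduce that CLEF keeps all tail-dependent groups with prescribed probability (Corollary~\ref{co:clef}). The logarithm of the number of groups may be of any order below the effective sample size, up to logarithmic factors.

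The construction borrows from several sources. Waiting times until an observation is beaten go back to Wilks \cite{Wilks}. The quantity that we track across sample sizes is, in its simplest case, the sample concurrence probability of Dombry, Ribatet and Stoev \cite{DRS}. Tail inference from the top few values in blocks or subsamples appears in \cite{CLZ,OSZ}, the censored Hill estimator in \cite{BGDF}, and $t$-statistics over blocks in \cite{IM}.

Section~\ref{sec:back} fixes the notation and recalls the result of \cite{CSS}. The original and the modified estimator are studied in Sections~\ref{sec:hill} and~\ref{sec:thin}, respectively. Section~\ref{sec:clef} deals with serial dependence and with CLEF, and Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{sec:proofs}.

\section{Tail dependence functions and the Hill estimator}
\label{sec:back}

Let $\bm X\sim F$ be a random vector in $\mathbb R^d$ with continuous margins $F_j$, and put $U_j=1-F_j(X_j)$. Fix a group $\alpha$ with $|\alpha|\ge2$. Vectors are indexed by $\alpha$, and we usually drop $\alpha$ from the notation. We write $\|\cdot\|$ for the maximum norm, $\|\cdot\|_2$ for the Euclidean norm, $\Phi$ for the standard normal distribution function and $\wto$ for weak convergence. For $\bm u\in[0,\infty)^\alpha$ and $x\ge0$, let
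\[
Q(\bm u)=\PP[\forall j\in\alpha:U_j\le u_j],\qquad
H(\bm u)=\PP[\exists j\in\alpha:U_j\le u_j],\qquad q(x)=Q(x\one).
\]
The group has coefficient of tail dependence $\eta$ if $q$ is regularly varying at zero with index $1/\eta$.

We call the group \emph{regularly varying} if $\ell(\bm u)=\lim_{t\to0}H(t\bm u)/t$ exists for all $\bm u$. There is then a measure $\Lambda$ on $[0,\infty]^\alpha\setminus\{\bm\infty\}$, homogeneous of order one and with Lebesgue margins, such that
\[
r(\bm u):=\lim_{t\to0}Q(t\bm u)/t=\Lambda\{\bm y:\bm y\le\bm u\}.
\]
Put $\rho=r(\one)$ and $\rho_{jj'}=\Lambda\{y_j\le1,\,y_{j'}\le1\}$. The group is tail-dependent if $\rho>0$, and then $\eta=1$.

Until Section~\ref{sec:clef}, $\bm X_1,\ldots,\bm X_n$ is an independent sample from $F$. Let $R_{ij}$ be the rank of $X_{ij}$ in coordinate $j$, counted from the top, and let $M_{(1)}\le\cdots\le M_{(n)}$ be the ordered values of $M_i=\max_{j\in\alpha}R_{ij}$. The Hill estimator of \cite{DDFH,CSS} is
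\[
\widehat\eta=\frac1k\sum_{i=1}^k\log\frac{M_{(k+1)}}{M_{(i)}},\qquad k\to\infty,\quad k/n\to0.
\]
The assumptions in \cite[Section~6]{CSS}, restricted to our group, are:
\begin{itemize}\itemsep0pt
\item[(C1)] $H(\bm u)-\ell(\bm u)=O(\|\bm u\|^{1+\gamma})$ as $\bm u\to\bm0$, for some $\gamma>0$;
\item[(C2)] $k=o(n^{2\gamma/(1+2\gamma)})$;
\item[(C3)] $\partial_j\ell$ exists and is continuous on $\{u_j>0\}$, for every $j$;
\item[(C4)] $Q(t\bm u)/q(t)$ admits a second-order expansion as $t\to0$.
\end{itemize}
The conclusion is $\sqrt k(\widehat\eta-\eta)\wto\mathcal N(0,\sigma^2)$, where $\sigma^2=\eta^2$ if $\rho=0$, while for $\rho>0$, with $\dot\rho_j=\partial_jr(\one)$,
\begin{equation}\label{eq:sigma}
\sigma^2=1-2\rho+\rho^{-1}\sum_{j,j'\in\alpha}\dot\rho_j\dot\rho_{j'}\rho_{jj'}.
\end{equation}

\section{Coefficient of tail dependence: the Hill estimator without smoothness}
\label{sec:hill}

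Let $t=t_n$ solve $q(t)=k/n$. We keep only the requirement that the bias be negligible.

\begin{condition}[Negligible bias]\label{c:bias}\
\begin{enumerate}\itemsep0pt
\item[(a)] $\sup_{0<x\le2}x^{-1/2}\,|q(tx)/q(t)-x^{1/\eta}|=o(k^{-1/2})$.
\item[(b)] If $\rho>0$, then also $\sup_{\|\bm u\|\le2}|Q(t\bm u)/t-r(\bm u)|=o(k^{-1/2})$.
\end{enumerate}
\end{condition}

If $\rho>0$, then (C1) and (C2) imply Condition~\ref{c:bias}, because $t\sim k/(\rho n)$ and, by inclusion--exclusion, $Q(\bm u)-r(\bm u)=O(\|\bm u\|^{1+\gamma})$. If $\rho=0$, the condition concerns the diagonal only. It is the usual bias condition of univariate theory, and holds if $q$ is second-order regularly varying with a rate function that is $o(k^{-1/2})$ at $t$ \cite[Chapter~2]{dHF}.

The limit depends on the mass that $\Lambda$ gives to ties. For nonempty $J\subset\alpha$, put
\[
\lambda_J=\Lambda\bigl\{\bm y\in[0,1]^\alpha:\{j:y_j=\|\bm y\|\}=J\bigr\},\qquad
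\dot\rho_j=\sum_{J\ni j}\lambda_J/|J|.
\]
The $\lambda_J$ add up to $\rho$. By \eqref{eq:dir} below, $r$ is differentiable at $\one$ if and only if $\lambda_J=0$ whenever $|J|\ge2$, and then $\dot\rho_j=\partial_jr(\one)$. We use these $\dot\rho_j$ in \eqref{eq:sigma} from now on.

Let $W$ be Gaussian white noise with intensity $\Lambda$, and take continuous versions of $W_\alpha(x)=W\{\bm y\le x\one\}$ and $W_j(x)=W\{y_j\le x\}$. Define
\[
Z(x)=W_\alpha(x)-\sum_J\lambda_J\max_{j\in J}W_j(x),\qquad
I(f)=\int_0^1f(x)\frac{\ud x}x-f(1).
\]
Finally, $e_a$ denotes the expected maximum of $a$ independent standard normal variables, so that $e_a\sim\sqrt{2\log a}$.

\begin{theorem}\label{th:hill}
Let the group be regularly varying, with coefficient of tail dependence $\eta$. Let $k\to\infty$ and $k/n\to0$, and assume Condition~\ref{c:bias}.
\begin{enumerate}
\item[(i)] If $\rho=0$, then $\sqrt k(\widehat\eta-\eta)\wto\mathcal N(0,\eta^2)$.
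\item[(ii)] If $\rho>0$, then $\sqrt k(\widehat\eta-1)\wto G:=\rho^{-1/2}I(Z)$. Moreover $\Var G\le16$ and
\begin{equation}\label{eq:shift}
-\sqrt{\rho(1-\rho)}\,e_{|\alpha|}\le\PE G\le0.
\end{equation}
The lower bound is attained for every $\rho$ and $|\alpha|$.
\item[(iii)] If $\rho>0$, the following are equivalent: $\PE G=0$; $G\sim\mathcal N(0,\sigma^2)$ with $\sigma^2$ as in \eqref{eq:sigma}; $\rho_{jj'}=1$ whenever $j$ and $j'$ belong to a common $J$ with $\lambda_J>0$.
\end{enumerate}
\end{theorem}

Thus, when $\rho>0$ and no two variables are completely tail-dependent, the conclusion of \cite{CSS} holds if and only if $r$ is differentiable at the single point $\one$. Part~(i) agrees with the finding of \cite{LEV} for pairs that smoothness is not needed under asymptotic independence.

\begin{example}[One common factor]\label{ex}
Let $X_j=\max\{\rho V_0,(1-\rho)V_j\}$, with independent unit Fr\'echet variables $V_0,V_1,\ldots$. Then (C1) holds with $\gamma=1$, and $r(\bm u)=\rho\min_ju_j$. With independent Brownian motions $\BM_0,\BM_1,\ldots$, we have $W_\alpha=\sqrt\rho\,\BM_0$ and $W_j=\sqrt\rho\,\BM_0+\sqrt{1-\rho}\,\BM_j$. Hence
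\[
G=(1-\rho)I(\BM_0)-\sqrt{\rho(1-\rho)}\,I\Bigl(\max_{j\in\alpha}\BM_j\Bigr),
\]
which attains the lower bound in \eqref{eq:shift}. For $0<\rho<1$, it follows that $G\to-\infty$ in probability as $|\alpha|\to\infty$. So no critical value for $\sqrt k(\widehat\eta-1)$ is valid for all group sizes.

The test of \cite{CSS} already fails for pairs. Its symmetric difference quotients converge to $\dot\rho_j=\rho/2$, so its variance estimator converges to $(1-\rho)(1-\rho/2)$. Write $\max(\BM_1,\BM_2)=(\BM_1+\BM_2)/2+|\BM|/\sqrt2$, with $\BM$ a Brownian motion independent of $\BM_0$ and $\BM_1+\BM_2$. The asymptotic size at nominal level $\delta$ is then
\[
\PE\,\Phi\bigl(\Phi^{-1}(\delta)+a\,I(|\BM|)\bigr),\qquad a=\sqrt{\rho/(2-\rho)}.
\]
Since $\PE I(|\BM|)=\sqrt{2/\pi}>0$, the derivative at $a=0$ is positive, and the size exceeds $\delta$ for all small $\rho>0$.
\end{example}

\section{Coefficient of tail dependence: a thinned Hill estimator}
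\label{sec:thin}

The shift in \eqref{eq:shift} has a simple cause. The expected number of observations that rank among the top $s$ in all coordinates is $\rho s$ minus a term of order $\sqrt s$. The estimator $\widehat\eta$ compares different values of $s$ and mistakes this term for a departure from linearity. We will instead hold $s$ fixed and vary the sample size. Under tail dependence the expected count then stays nearly constant, whether or not $r$ is smooth.

Fix integers $1\le s<L$ and a number $p\in(0,1)$. Cut the sample into $B$ blocks of length $L$, so that $n=BL$. Attach independent uniform marks $\xi_{il}$ on $(0,1)$, independent of the data, to all ordered pairs $i\ne l$ in the same block. Define
\[
T_{ij}=\text{the $s$-th smallest of the marks $\xi_{il}$ for which }X_{lj}>X_{ij},\qquad T_i=\min_{j\in\alpha}T_{ij},
\]
with $T_{ij}=\infty$ if there are fewer than $s$ such marks. If observation $l$ is revealed to observation $i$ at time $\xi_{il}$, then $T_{ij}$ is the time at which $X_{ij}$ has been beaten $s$ times. It is roughly $s$ divided by the rank within the block. The \emph{thinned Hill estimator} is the Hill estimator of the $T_i$ above the threshold $p$, censored at one:
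\[
\widetilde\eta=\frac{\sum_{i=1}^n\log_+\{(T_i\wedge1)/p\}}{\sum_{i=1}^n\un\{p<T_i\le1\}}.
\]
The threshold corresponds to the marginal tail probability $t=s/(pL)$. The effective sample size and the population value of $\widetilde\eta$ are
\[
\bar k=n\,\PP[p<T_1\le1],\qquad
\theta=\frac{\PE\log_+\{(T_1\wedge1)/p\}}{\PP[p<T_1\le1]}.
\]
Both are positive, since $s<L$.

For $\vartheta>0$, let $\psi_\vartheta(T)=\log_+\{(T\wedge1)/p\}-\vartheta\un\{p<T\le1\}$. Let $Y_b(\vartheta)$ and $D_b$ be the sums of $\psi_\vartheta(T_i)$ and of $\un\{p<T_i\le1\}$ over block $b$. Inference is based on
\[
\tau(\vartheta)=\frac{\sum_bY_b(\vartheta)}{\|\bm Y(\vartheta)\|_2}
=(\widetilde\eta-\vartheta)\,\frac{\sum_bD_b}{\|\bm Y(\vartheta)\|_2},
\]
with $\tau(\vartheta)=-\infty$ if the denominator vanishes. No derivative has to be estimated. Probabilities refer to the data and the marks jointly.

\begin{theorem}\label{th:main}
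There is an absolute constant $C$ with the following property. Let $d$, $\alpha$, $B$, $L$, $s$, $p$ and $\vartheta>0$ be arbitrary, let $F$ be any distribution with continuous margins, and put
\[
\eps=\frac{s^2\max(\vartheta,\vartheta^{-3/2})}{p\sqrt{\bar k}},\qquad
\Delta=s\max(1,\vartheta^{-3/2})\sqrt{\bar k}\,|\theta-\vartheta|.
\]
Then, for both signs and all $x\ge0$ such that $C\{(1+x)\eps+\Delta\}\le1$,
\begin{equation}\label{eq:cramer}
\left|\log\frac{\PP[\pm\tau(\vartheta)\ge x]}{1-\Phi(x)}\right|\le C\{(1+x)^3\eps+(1+x)\Delta\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:BE}
\sup_{x\in\mathbb R}\bigl|\PP[\tau(\vartheta)\le x]-\Phi(x)\bigr|\le C(\eps+\Delta).
\end{equation}
\end{theorem}

At $\vartheta=\theta$ we have $\Delta=0$. For fixed $s$ and $p$, and $\theta$ in a compact subset of $(0,\infty)$, the error in \eqref{eq:BE} is then $O(\bar k^{-1/2})$ uniformly over all copulas of all dimensions. Regular variation is not assumed. Neither is a lower bound on the variance, which the marks supply even for comonotone variables. As the bounds are uniform in $(L,s,p)$, these parameters may depend on $\alpha$ or on an independent pilot sample.

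To relate $\theta$ to $\eta$, a rate of convergence is needed.

\begin{condition}[Tail convergence]\label{c:hall}
There are $\eta\in(0,1]$, $\gamma>0$, $A\ge1$ and functions $c$ and $\ell$, homogeneous of orders $1/\eta$ and $1$, with $c_0=c(\one)>0$, such that for all $\bm u\in[0,\infty)^\alpha$,
\[
|Q(\bm u)-c(\bm u)|\le Ac_0\|\bm u\|^{1/\eta+\gamma},\qquad
|H(\bm u)-\ell(\bm u)|\le A\|\bm u\|^{1+\gamma}.
\]
\end{condition}

For a given distribution it suffices that the bounds hold near the origin, since $A$ can be enlarged. If $\rho>0$, the condition therefore follows from (C1), with $\eta=1$, $c=r$ and $c_0=\rho$. In particular it covers tail-dependent groups in max-linear models.

\begin{proposition}\label{pr:bias}
Assume Condition~\ref{c:hall}, let $s\ge\log(2|\alpha|)$, and put $\zeta=A\log(2|\alpha|)\,t^\gamma$. There is a constant $C$, depending only on $(p,\eta,\gamma)$, such that $C\zeta\le1$ implies
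\[
|\theta-\eta|\le C\zeta,\qquad C^{-1}\le\frac{\bar k}{nc_0t^{1/\eta}}\le C.
\]
\end{proposition}

The bias is thus of the usual order $t^\gamma$. It contains no negative power of $s$, although each block contributes only boundedly many extremes when $s$ is fixed. We can now compare with \cite{CSS} in their own setting.

\begin{theorem}\label{th:fixed}
Fix $F$, $\alpha$ and $p$, and assume Condition~\ref{c:hall}. Let $s\ge\log(2|\alpha|)$, $s^4/\bar k\to0$ and $s\sqrt{\bar k}\,t^\gamma\to0$.
\begin{enumerate}
\item[(i)] We have $\tau(\eta)\wto\mathcal N(0,1)$ and $(\widetilde\eta-\eta)/\widehat{\mathrm{se}}\wto\mathcal N(0,1)$, where $\widehat{\mathrm{se}}=\|\bm Y(\widetilde\eta)\|_2/\sum_bD_b$. If $\eta<1$, then $\tau(1)\to-\infty$ in probability.
\item[(ii)] If $\eta<1$ and $st^{1/\eta-1}\to0$, then $\sqrt{\bar k}(\widetilde\eta-\eta)\wto\mathcal N(0,\eta^2)$.
\item[(iii)] If $\eta=1$, $r$ is differentiable at $\one$ and $s\to\infty$, then $\bar k\sim(1-p)n\rho t$ and $\sqrt{\bar k}(\widetilde\eta-1)\wto\mathcal N(0,\sigma_p^2)$, where, with $\sigma$ as in \eqref{eq:sigma},
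\[
(1-\sqrt p)\,\sigma\le\sqrt{1-p}\;\sigma_p\le(1+\sqrt p)\,\sigma.
\]
\end{enumerate}
\end{theorem}

For $\eta=1$ and $s$ bounded or growing slowly enough, the assumptions amount to (C1) and (C2), with $\bar k\to\infty$ in the role of $k$. Rejecting tail dependence when $\tau(1)\le\Phi^{-1}(\delta)$ therefore gives a test of asymptotic size exactly $\delta$ without (C3) or (C4). At the same marginal level $t$, the estimator $\widehat\eta$ uses $k\sim n\rho t$ observations, so by (iii) the relative efficiency of $\widetilde\eta$ tends to one as $p\to0$.

\section{Serial dependence and the CLEF algorithm}
\label{sec:clef}

Let $(\bm X_i)$ now be strictly stationary with marginal distribution $F$. Let $\beta(g)$ be the coefficient of absolute regularity between $(\bm X_i)_{i\le0}$ and $(\bm X_i)_{i\ge g}$. Choose a spacing $g\ge1$ and cut the sample into $B$ stretches of length $g(L+1)$, so that $n=Bg(L+1)$. Drop the last $g$ observations of each stretch, and deal the others into $g$ blocks of length $L$ according to their time index modulo $g$.

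Compute the $T_i$ within each block as before, breaking ties by time order. Let $Y_b(\vartheta)$ and $D_b$ be the sums over the $g$ blocks of stretch $b$, and define $\tau(\vartheta)$ from these. The quantities $\theta$ and $\bar k=BgL\,\PP[p<T_1\le1]$ are still computed from an \emph{independent} block with law $F$. Proposition~\ref{pr:bias} therefore continues to apply.

\begin{proposition}\label{pr:mix}
Suppose that $n\beta(g)\le1$. On a suitable probability space there are random variables $\tau^*_\alpha(\vartheta)$ that satisfy \eqref{eq:cramer} and \eqref{eq:BE}, with $\eps$ replaced by $g\eps$ throughout Theorem~\ref{th:main} and another absolute constant, and such that
\[
\PP[\tau_\alpha(\vartheta)=\tau^*_\alpha(\vartheta)\text{ for all $\alpha$ and }\vartheta]\ge1-B\beta(g).
\]
\end{proposition}

Nothing is assumed about how extremes cluster in time. Under geometric mixing one can take $g$ of order $\log n$, and for independent data $g=1$.

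CLEF examines a group only if all of its subgroups with one element fewer have been kept. We let it discard an examined group when $\tau_\alpha(1)\le-x$. Write $\widehat{\mathbb M}$ for the family of groups that it keeps, before pruning to the maximal ones, and $\mathbb M=\{\alpha:|\alpha|\ge2,\ \rho_\alpha>0\}$ for the target.

\begin{corollary}\label{co:clef}
Fix $p$, $\gamma$ and $\delta\in(0,1/2)$; everything else may depend on $n$. Suppose that $|\mathbb M|\le N$ and that every $\alpha\in\mathbb M$ has $|\alpha|\le a$, has $\rho_\alpha\ge\rho_*$, and satisfies Condition~\ref{c:hall} with $\eta=1$ and the same $A$. Let $s\ge\log(2a)$ and $n\beta(g)\to0$, and put
\[
k_*=\frac{nt\rho_*}{g^2s^4},\qquad \Delta_*=s\sqrt{nt}\,A\log(2a)\,t^\gamma.
\]
\begin{enumerate}
\item[(i)] If $x=\Phi^{-1}(1-\delta/N)$, $\log(2N)=o(k_*^{1/3})$ and $\Delta_*\sqrt{\log(2N)}\to0$, then
$\liminf_n\PP[\mathbb M\subset\widehat{\mathbb M}]\ge1-\delta$.
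\item[(ii)] If $x=\sqrt{(2+\kappa)\log N}$ for a fixed $\kappa>0$, and if $N\to\infty$, $\log N=o(k_*)$ and $\Delta_*\to0$, then $\PP[\mathbb M\subset\widehat{\mathbb M}]\to1$.
\end{enumerate}
\end{corollary}

One can always take $N=d^a$. With $s=\lceil\log(2a)\rceil$ and independent data, the growth condition in (ii) becomes $a\log d\,\log^4(2a)=o(nt\rho_*)$. Nothing is required of the groups outside $\mathbb M$.

\section{Conclusion}
\label{sec:concl}

The rank-based Hill test of tail dependence needs a smoothness condition, which Theorem~\ref{th:hill} identifies exactly. Replacing ranks by waiting times removes the need for it. The normal approximation then holds with absolute constants in every dimension, and it survives serial dependence at the price of a factor $g$.

Some limitations remain. The threshold of $\widetilde\eta$ is set through the marginal level $t$, so power against an asymptotically independent group requires $t$ large enough for that group to have many joint exceedances. The constant $A$ in Condition~\ref{c:hall} may grow with $|\alpha|$, and the bias then restricts the group size even though Theorem~\ref{th:main} does not. We do not know whether the factor $s^2$ in $\eps$ is optimal. The efficiency statement is for independent data, and we have not studied the choice of $(L,s,p)$ by simulation.

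\appendix
\section{Proofs}
\label{sec:proofs}

\subsection{The original estimator}

Put $U_{ij}=1-F_j(X_{ij})$, with order statistics $U_{(1),j}\le\cdots\le U_{(n),j}$. Let $N(\bm y)=\#\{i:R_{ij}\le y_j\ \forall j\in\alpha\}$ and $N(y)=N(y\one)$. For $m=nt$ with $m\to\infty$ and $t\to0$, define
\[
w_\alpha(x)=\frac1{\sqrt m}\sum_{i=1}^n\bigl[\un\{\bm U_i\le tx\one\}-q(tx)\bigr],\qquad
w_j(x)=\frac1{\sqrt m}\sum_{i=1}^n\bigl[\un\{U_{ij}\le tx\}-tx\bigr].
\]
We use three standard facts, none of which requires smoothness \cite{E92,E97,EKS,dHF}.
\begin{itemize}
\item[(F1)] Under regular variation, the process $\bm u\mapsto m^{-1/2}\sum_i[\un\{\bm U_i\le t\bm u\}-Q(t\bm u)]$ and the $w_j$ converge jointly, uniformly on compact sets, to the continuous processes $W\{\bm y\le\bm u\}$ and $W_j$.
\item[(F2)] Uniformly on compact subsets of $(0,\infty)$, $\sqrt m\{U_{(\lfloor mx\rfloor),j}/t-x\}=-w_j(x)+o_\PP(1)$.
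\item[(F3)] For any $x_0$, both $\sup_{0<x\le x_0}x^{-1/4}|w_j(x)|$ and $\sup_{1/m\le x\le x_0}x^{-1/4}\sqrt m\,|U_{(\lfloor mx\rfloor),j}/t-x|$ are $O_\PP(1)$.
\end{itemize}

By homogeneity of $\Lambda$ and polar coordinates, $r(\bm u)=\int_{[0,1]^\alpha}\min_j(u_j\|\bm y\|/y_j)\,\Lambda(\mathrm d\bm y)$. At $\bm u=\one+\bm h$, the integrand differs from $1$ by at most $\|\bm h\|$. For small $\bm h$ it equals $1+\min_{j\in J}h_j$, where $J$ is the set of indices at which $\bm y$ is maximal. Dominated convergence gives
\begin{equation}\label{eq:dir}
r(\one+\bm h)=\rho+\sum_J\lambda_J\min_{j\in J}h_j+o(\|\bm h\|).
\end{equation}
The next lemma is a directional delta method; compare \cite{BSV}.

\begin{lemma}\label{le:local}
Assume regular variation and $\sup_{\|\bm u\|\le2}|Q(t\bm u)/t-r(\bm u)|=o(m^{-1/2})$. Uniformly for $x$ in compact subsets of $(0,3/2]$ and for bounded $\bm v$,
\[
m^{-1/2}\{N(mx\one+\sqrt m\,\bm v)-m\rho x\}=w_\alpha(x)+\sum_J\lambda_J\min_{j\in J}\{v_j-w_j(x)\}+o_\PP(1).
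\]
\end{lemma}

\begin{proof}
The count equals $\#\{i:\bm U_i\le t\bm u\}$, where $u_j=U_{(\lfloor mx+\sqrt m v_j\rfloor),j}/t$. By (F1) and (F2), $u_j=x+m^{-1/2}\{v_j-w_j(x)+o_\PP(1)\}$. By (F1) and the assumption, the count is $m\,r(\bm u)+\sqrt m\,w_\alpha(x)+o_\PP(\sqrt m)$. Now apply \eqref{eq:dir} to $r(\bm u)=x\,r(\bm u/x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hill}]
Let $m=nt$. Then $k\le m$ and $k/m\to\rho$.

\emph{Step 1: reduction.} Put $z_n(x)=\sqrt k\{N(mx)/k-x^{1/\eta}\}$ and $\widehat x=M_{(k+1)}/m$. Even in the presence of ties among the $M_i$,
\[
\widehat\eta=\frac1k\int_0^{\widehat x}N(mx)\frac{\ud x}x=\eta\,\widehat x^{1/\eta}+\frac1{\sqrt k}\int_0^{\widehat x}z_n(x)\frac{\ud x}x.
\]
We show below that
\begin{equation}\label{eq:weight}
\sup_{0<x\le3/2}x^{-1/32}|z_n(x)|=O_\PP(1),
\end{equation}
and that $z_n$ converges weakly to a continuous process $z$, uniformly on compact subsets of $(0,3/2]$. Granting this, $\widehat x\to1$ in probability. Since $N(m\widehat x-)\le k\le N(m\widehat x)$, we have $z_n(\widehat x-)\le\sqrt k(1-\widehat x^{1/\eta})\le z_n(\widehat x)$. By \eqref{eq:weight}, a small neighbourhood of zero contributes little to the integral, uniformly in $n$. Therefore
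\begin{equation}\label{eq:lim}
\sqrt k(\widehat\eta-\eta)\wto\int_0^1z(x)\frac{\ud x}x-\eta z(1).
\end{equation}

\emph{Step 2: proof of \eqref{eq:weight}.} Let $K(u)=\#\{i:\|\bm U_i\|\le tu\}$. The variables $q(\|\bm U_i\|)$ are uniform, and by Condition~\ref{c:bias}(a), $q(tu)/q(t)=u^{1/\eta}+o(k^{-1/2})u^{1/2}=O(u^{1/2})$ uniformly on $(0,2]$. Apply the univariate cases of (F1) and (F3) to these variables, with $k$ in place of $m$. On $(0,2]$ we get, with $\BM$ a Brownian motion,
\begin{equation}\label{eq:K}
\sqrt k\{K(u)/k-u^{1/\eta}\}\wto\BM(u^{1/\eta}),\qquad
\sup_uu^{-1/8}\sqrt k\,|K(u)/k-u^{1/\eta}|=O_\PP(1).
\end{equation}
For $x\ge1/m$, let $u^-(x)$ and $u^+(x)$ be the minimum and the maximum over $j$ of $U_{(\lfloor mx\rfloor),j}/t$. Then
\begin{equation}\label{eq:sand}
K(u^-(x))\le N(mx)\le K(u^+(x)),\qquad |u^\pm(x)-x|\le O_\PP(m^{-1/2})\,x^{1/4},
\end{equation}
uniformly on $[1/m,3/2]$, by (F3). As $u^{1/\eta}$ is Lipschitz on $[0,2]$ and $k\le m$, \eqref{eq:K} and \eqref{eq:sand} give \eqref{eq:weight} on $[1/m,3/2]$. For $x<1/m$ we have $N(mx)=0$, so $|z_n(x)|\le\sqrt m\,x\le\sqrt x$.

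\emph{Step 3: the limit.} If $\rho=0$, then $k/m\to0$, so \eqref{eq:K} and \eqref{eq:sand} give $z(x)=\BM(x^{1/\eta})$. The limit in \eqref{eq:lim} is $\eta I(\BM)$. If $\rho>0$, then $k=m\rho+o(\sqrt m)$, and Lemma~\ref{le:local} with $\bm v=\bm0$ gives $z=\rho^{-1/2}Z$. The limit is then $G$.

\emph{Step 4: its law.} Let $f$ be a centred Gaussian process, self-similar with index $1/2$, and put $h(u)=\Cov(f(u),f(1))$. As observed in \cite{CSS},
\[
\Var\int_0^1f(x)\frac{\ud x}x=2\int_0^1\!\!\int_0^x\frac{x\,h(y/x)}{xy}\ud y\ud x=2\Cov\Bigl(\int_0^1f(x)\frac{\ud x}x,\,f(1)\Bigr),
\]
so that $I(f)\sim\mathcal N(0,\Var f(1))$. This completes the proof of (i).

Let $\rho>0$. The processes $W_\alpha$ and $W_j$ are jointly self-similar with index $1/2$, and $I(x\mapsto\sqrt x)=1$. Hence
\begin{equation}\label{eq:mean}
\PE G=-\rho^{-1/2}\sum_J\lambda_J\,\PE\max_{j\in J}W_j(1).
\end{equation}
We have $\PE\{W_j(1)-W_{j'}(1)\}^2=2(1-\rho_{jj'})\le2(1-\rho)$. By the Sudakov--Fernique inequality, each expected maximum lies between $0$ and $\sqrt{1-\rho}\,e_{|\alpha|}$. This proves \eqref{eq:shift}, and Example~\ref{ex} gives equality. The variance of a maximum of jointly Gaussian variables is at most the largest of their variances. By Minkowski's inequality, $I(\max_{j\in J}W_j)$ thus has standard deviation at most $3$, and $G$ has standard deviation at most $1+3\sqrt\rho\le4$.

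The expected maximum in \eqref{eq:mean} vanishes if and only if $\rho_{jj'}=1$ for all $j,j'\in J$. If this holds whenever $\lambda_J>0$, then $Z=W_\alpha-\sum_j\dot\rho_jW_j$ is centred Gaussian. Since $\sum_j\dot\rho_j=\rho$, we then find $\Var Z(1)=\rho\sigma^2$, and $G\sim\mathcal N(0,\sigma^2)$. This proves (iii).
\end{proof}

\subsection{The normal approximation}

In this subsection $C$ denotes absolute constants. We write $\PP^*$, $\PE^*$ and $\Var^*$ for conditioning on the observations. Under $\PP^*$ the $T_i$ are independent, since they use disjoint sets of marks. The point of the next lemma is that it holds whatever the observations are.

\begin{lemma}\label{le:mom}
Let $Y$ and $D$ be the sums of $\psi_\vartheta(T_i)$ and of $\un\{p<T_i\le1\}$ over $g$ blocks. The observations may have any joint law, ties being broken by the index. With $\omega=(1+\vartheta)s/p$, we have $|\PE^*Y|\le g\omega$, $\PE^*D\le gs/p$ and
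\[
\Var Y\ge\frac{(1\wedge\vartheta)^3}{256\,s^2}\,\PE D,\qquad
\PE|Y-\PE Y|^3\le Cg\omega\Var Y.
\]
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Fix a coordinate $j\in\alpha$. An observation of rank $l+1$ in its block has $\PP^*[T_{ij}>x]=\PP[\mathrm{Bin}(l,x)<s]$. Summing over one block,
\begin{equation}\label{eq:sx}
\sum_i\PP^*[T_i>x]\le\sum_{l\ge0}\PP[\mathrm{Bin}(l,x)<s]=s/x,\qquad 0<x\le1.
\end{equation}
Since $\psi_\vartheta(T)=\int_p^1\un\{T>x\}\ud x/x-\vartheta\un\{p<T\le1\}$, it follows that $\sum_i\PE^*|\psi_\vartheta(T_i)|\le g\omega$ over the $g$ blocks. This and \eqref{eq:sx} give the first two claims. Also $|\psi_\vartheta|\le\log(1/p)+\vartheta\le\omega$, so $\Var^*Y\le g\omega^2$. By Rosenthal's inequality,
\[
\PE^*|Y-\PE^*Y|^3\le C\{(\Var^*Y)^{3/2}+\omega\Var^*Y\}\le Cg\omega\Var^*Y.
\]
Together with $\PE|\PE^*Y-\PE Y|^3\le2g\omega\Var(\PE^*Y)$, this gives the bound on the third moment.

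\emph{Lower bound.} Fix $i$, and write $T=T_i$, $\psi=\psi_\vartheta(T)$ and $\pi=\PP^*[p<T\le1]$. As $\Var Y\ge\PE\sum_i\Var^*\psi_\vartheta(T_i)$, it suffices to show that
\begin{equation}\label{eq:varlow}
\Var^*\psi\ge\pi(1\wedge\vartheta)^3/(256s^2).
\end{equation}
Given the observations, either $T=\infty$ surely, and then $\pi=0$, or $T\le1$ surely. Assume the latter. The event $\{T\le x\}$ says that the random set $\{l:\xi_{il}\le x\}$ contains a member of a fixed family of $s$-element sets. We need two consequences.

First, by Russo's formula \cite[Section~2.4]{Gr}, $x\frac{\mathrm d}{\mathrm dx}\PP^*[T\le x]$ is the expected number of elements of the random set whose removal would destroy the event. All such elements lie in any one member of the family that the set contains, so there are at most $s$ of them. Thus $\log T$ has a density bounded by $s$.

Second, if $h(y)$ is the probability of an increasing event of finitely many independent Bernoulli$(y)$ variables, then $h(y^a)\le h(y)^a$ for $a\ge1$; see \cite{BEM} or \cite[Theorem~2.38]{Gr}. Apply this to the indicators $\un\{\xi_{il}>x\}$, with $y=1-p$ and $a=\log(1-x)/\log(1-p)\ge x/p$. We obtain
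\begin{equation}\label{eq:ifra}
\PP^*[T>x]\le\pi^{x/p},\qquad x\ge p,
\end{equation}
the case $x\ge1$ being trivial.

Suppose that $\pi\ge1/2$. On $\{T>p\}$, the variable $\psi$ equals $\log T$ plus a constant. By the density bound, $\PP^*[|\psi-\PE^*\psi|>1/(8s)]\ge\pi-1/4\ge1/4$, and so $\Var^*\psi\ge1/(256s^2)$.

Suppose that $\pi<1/2$. As $\psi=0$ on $\{T\le p\}$, the Cauchy--Schwarz inequality gives $\Var^*\psi\ge\frac12\PE^*\psi^2$. By \eqref{eq:ifra},
\[
\PP^*[p<T\le pe^{\vartheta/2}]\ge\pi-\pi^{1+\vartheta/2}\ge\pi(1-2^{-\vartheta/2})\ge\pi(1\wedge\vartheta)/4.
\]
On this event $|\psi|\ge\vartheta/2$, so $\Var^*\psi\ge\pi(1\wedge\vartheta)^3/32$. Thus \eqref{eq:varlow} holds in both cases.
\end{proof}

\begin{lemma}\label{le:self}
Let $Y_1,\ldots,Y_B$ be independent and identically distributed, with mean $\mu$ and variance $v^2>0$. Put $\eps_0=\PE|Y_1-\mu|^3/(v^3\sqrt B)$ and $\Delta_0=\sqrt B|\mu|/v$. Then $\tau=\sum_bY_b/\|\bm Y\|_2$ satisfies the conclusions of Theorem~\ref{th:main} with $(\eps_0,\Delta_0)$ in place of $(\eps,\Delta)$.
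\end{lemma}

\begin{proof}
Let $Y_b^\circ=Y_b-\mu$, and note that $\eps_0\ge B^{-1/2}$. Theorem~2.1 of Jing, Shao and Wang \cite{JSW}, specialized to identically distributed summands with a third moment, provides an absolute constant $C_0$ such that
\begin{equation}\label{eq:jsw}
\left|\log\frac{\PP[\pm\sum_bY_b^\circ\ge y\|\bm Y^\circ\|_2]}{1-\Phi(y)}\right|\le C_0(1+y)^3\eps_0
\quad\text{if $y\ge0$ and }C_0(1+y)\eps_0\le1.
\end{equation}

Let $\mathcal E=\{\|\bm Y^\circ\|_2\ge v\sqrt B/2\}$. The variables $(Y_b^\circ/v)^2\wedge(4B\eps_0^2)$ have mean at least $1/2$, because the part removed has mean at most $\PE|Y_1^\circ/v|^3/(2\eps_0\sqrt B)=1/2$. Chernoff's bound gives $\PP[\mathcal E^c]\le\exp\{-1/(64\eps_0^2)\}$.

Assume that $C\{(1+x)\eps_0+\Delta_0\}\le1$ with $C$ large. On $\mathcal E$,
\[
\Bigl|\sum_bY_b-\sum_bY_b^\circ\Bigr|\le2\Delta_0\|\bm Y^\circ\|_2,\qquad
\bigl|\|\bm Y\|_2-\|\bm Y^\circ\|_2\bigr|\le2\Delta_0B^{-1/2}\|\bm Y^\circ\|_2.
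\]
In particular $\bm Y\ne\bm0$ there. Since $|\tau|\le\sqrt B$, it follows that $|\tau-\sum_bY_b^\circ/\|\bm Y^\circ\|_2|\le4\Delta_0\le1$ on $\mathcal E$. So, up to $\PP[\mathcal E^c]$, the probability $\PP[\pm\tau\ge x]$ lies between the probabilities in \eqref{eq:jsw} at $y=x+4\Delta_0$ and at $y=x-4\Delta_0$. For $-1\le y<0$, the bound \eqref{eq:jsw} holds with right-hand side $C\eps_0$, by passing to complements.

Replacing $x$ by $x\pm4\Delta_0$ changes $\log\{1-\Phi(x)\}$ by at most $C(1+x)\Delta_0$. Moreover, when $(1+x)\eps_0$ is below a small absolute constant, the two probabilities exceed a constant times $\exp\{-1/(128\eps_0^2)\}$. Hence $\PP[\mathcal E^c]$ causes a relative error of at most $C\eps_0$. This proves \eqref{eq:cramer}.

For \eqref{eq:BE} we may assume that $\eps_0+\Delta_0$ is small. Let $1+x_0=1/(C'\eps_0)$, with $C'$ so large that, for $0\le x\le x_0$, the bound \eqref{eq:cramer} applies and its right-hand side $h$ is at most $(1+x)^2/8+(1+x)$. The absolute error at such $x$ is at most $\{1-\Phi(x)\}he^h\le C(\eps_0+\Delta_0)$. For $x>x_0$, both tail probabilities are $O(\eps_0+\Delta_0)$ by monotonicity.
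\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The $Y_b(\vartheta)$ are independent and identically distributed, with $B\mu=\bar k(\theta-\vartheta)$ and $B\,\PE D_1=\bar k$. By Lemma~\ref{le:mom} with $g=1$, we have $Bv^2\ge(1\wedge\vartheta)^3\bar k/(256s^2)$. Hence
\[
\eps_0\le\frac{C\omega}{v\sqrt B}\le C\eps,\qquad
\Delta_0=\frac{B|\mu|}{v\sqrt B}\le16\Delta,
\]
and Lemma~\ref{le:self} applies.
\end{proof}

\subsection{The bias and the asymptotic variance}

\begin{proof}[Proof of Proposition~\ref{pr:bias}]
Constants now depend on $(p,\eta,\gamma)$. We may assume that $t$ is small, so that $L\ge4s$. Note that $s\ge2$. Write $S(x)=\PP[T_1>x]$. We will show that
\begin{equation}\label{eq:S}
S(x)=S_0\,x^{-1/\eta}\{1+O(\zeta)\}\quad\text{uniformly on }[p,1],\qquad C^{-1}\le\frac{S_0}{c_0t^{1/\eta}}\le C.
\end{equation}
This suffices, because $\bar k=n\{S(p)-S(1)\}$ and $\theta=\int_p^1S(x)x^{-1}\ud x/\{S(p)-S(1)\}$, and the last ratio is $\eta$ for the exact power $x^{-1/\eta}$.

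\emph{Step 1: thinning as a change of copula.} For $l=2,\ldots,L$, put $\bm U_l^x=x\bm U_l$ if $\xi_{1l}\le x$, and $\bm U_l^x=\xi_{1l}\one$ otherwise. These vectors are independent and have exactly uniform margins. Let $\bm O^x$ be the vector of their $s$-th smallest values, coordinate by coordinate. Almost surely, $T_1>x$ if and only if $x\bm U_1\le\bm O^x$. Therefore
\begin{equation}\label{eq:SQ}
S(x)=\PE\,Q(\bm O^x/x).
\end{equation}
Let $H^x$ be the function $H$ for the vector $\bm U_l^x$. If $\|\bm u\|\le x$, then $H^x(\bm u)=xH(\bm u/x)$, and Condition~\ref{c:hall} with the homogeneity of $\ell$ gives
\begin{equation}\label{eq:Hx}
|H^x(\bm u)-H(\bm u)|\le2A(\|\bm u\|/x)^{1+\gamma}.
\end{equation}
If $\|\bm u\|>x$, then \eqref{eq:Hx} is trivial.

\emph{Step 2: order statistics.} Take $L-1$ or $L-2$ independent vectors with uniform margins and arbitrary, possibly different, copulas. Let $\bm O^-$ and $\bm O$ be the vectors of their $(s-1)$-th and $s$-th smallest values. Binomial tail bounds give $\PP[O_j>u]\le e^{-Lu/16}$ for $u\ge4s/L$, and $\PP[O_j\le s/(e^2L)]\le e^{-s}$. Since $2|\alpha|\le e^s$, a union bound yields, for every $a>0$,
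\begin{equation}\label{eq:O}
\PE\|\bm O\|^a\le C_a(s/L)^a,\qquad \PP\bigl[\min_jO_j>s/(e^2L)\bigr]\ge1/2.
\end{equation}
Each ratio $O_j^-/O_j$ has the $\mathrm{Beta}(s-1,1)$ distribution, so $\PP[1-O_j^-/O_j>u]\le e^{-(s-1)u}$. With $\varkappa=\min_jO_j^-/O_j$, another union bound gives
\begin{equation}\label{eq:kappa}
\{\PE(1-\varkappa)^2\}^{1/2}\le C\log(2|\alpha|)/s.
\end{equation}

Being the locally uniform limit of $u^{-1/\eta}Q(u\,\cdot)$ as $u\to0$, the function $c$ is the continuous distribution function of a measure $\nu$ on $[0,\infty)^\alpha$. Monotonicity and homogeneity give $c_0(\min_ju_j)^{1/\eta}\le c(\bm u)\le c_0\|\bm u\|^{1/\eta}$. So $S_0:=\PE\,c(\bm O^1)$ satisfies the second part of \eqref{eq:S}, by \eqref{eq:O}. By \eqref{eq:SQ}, \eqref{eq:O} and Condition~\ref{c:hall},
\begin{equation}\label{eq:S1}
|S(x)-x^{-1/\eta}\,\PE\,c(\bm O^x)|\le CAc_0t^{1/\eta+\gamma}.
\end{equation}

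\emph{Step 3: replacing one vector at a time.} We compare $\PE\,c(\bm O^x)$ with $\PE\,c(\bm O^1)$ by changing the laws of the $L-1$ vectors one by one. Condition on the $L-2$ vectors that are left alone in a given step, and let $\bm O^-$ and $\bm O$ be their order statistics as in Step~2. If the remaining vector is $\bm z$, the $s$-th smallest value in coordinate $j$ becomes $O_j\wedge(O_j^-\vee z_j)$. The function $c$ at this point equals
\[
\nu\{\bm y\le\bm O:\ y_j\le z_j\text{ for all }j\in J(\bm y)\},\qquad J(\bm y)=\{j:y_j>O_j^-\}.
\]
If $\bm z$ is distributed as $\bm U_l^x$, the expectation is $\int_{\bm y\le\bm O}\{1-H^x(\bm y_{J(\bm y)})\}\,\nu(\mathrm d\bm y)$, where $\bm y_J$ is $\bm y$ with the coordinates outside $J$ set to zero. The integrand does not depend on $x$ when $\bm y\le\bm O^-$. By \eqref{eq:Hx}, changing $x$ to $1$ alters the integral by at most
\[
2A(\|\bm O\|/p)^{1+\gamma}\{c(\bm O)-c(\bm O^-)\}.
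\]
As $\bm O^-\ge\varkappa\bm O$, we have $c(\bm O)-c(\bm O^-)\le(1-\varkappa^{1/\eta})c(\bm O)\le\eta^{-1}(1-\varkappa)c_0\|\bm O\|^{1/\eta}$. Take expectations, use the Cauchy--Schwarz inequality with \eqref{eq:O} and \eqref{eq:kappa}, and sum over the $L-1$ steps:
\[
|\PE\,c(\bm O^x)-S_0|\le CL\,Ac_0\frac{\log(2|\alpha|)}s\Bigl(\frac sL\Bigr)^{1+\gamma+1/\eta}\le C\zeta c_0t^{1/\eta}.
\]
Together with \eqref{eq:S1}, this proves \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
The assumptions imply $t\to0$. By Proposition~\ref{pr:bias}, $\eps\to0$ and $\Delta\to0$ at $\vartheta=\eta$, so $\tau(\eta)\wto\mathcal N(0,1)$.

\emph{(i)} Let $K(x)$ now denote the number of $T_i>x$ in the first block. By \eqref{eq:sx} and conditional independence, $\PE K(p)^2\le(1+s/p)\PE K(p)$, and by \eqref{eq:S}, $B\,\PE K(p)=O(\bar k)$. Both $D_1$ and $|Y_1(\vartheta)|$ are at most a constant times $K(p)$. Hence, for fixed $\vartheta$,
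\[
\sum_bD_b=\bar k\{1+o_\PP(1)\},\qquad \|\bm D\|_2+\|\bm Y(\vartheta)\|_2=O_\PP(\sqrt{s\bar k}).
\]
It follows that $\widetilde\eta\to\eta$ in probability. If $\eta<1$, then $\tau(1)=(\widetilde\eta-1)\sum_bD_b/\|\bm Y(1)\|_2\to-\infty$. Finally, $\bm Y(\widetilde\eta)=\bm Y(\eta)-(\widetilde\eta-\eta)\bm D$ gives
\[
\left|\frac{\|\bm Y(\widetilde\eta)\|_2}{\|\bm Y(\eta)\|_2}-1\right|\le|\tau(\eta)|\frac{\|\bm D\|_2}{\sum_bD_b}=o_\PP(1),
\]
which proves (i).

By Lyapunov's theorem, $\sum_bY_b(\eta)/\{B\Var Y_1(\eta)\}^{1/2}\wto\mathcal N(0,1)$. For (ii) and (iii) it thus remains to find the limit of $\Var Y_1(\eta)/\PE D_1$.

\emph{(ii)} Removing observation $2$ from the block can only increase $T_1$, and conversely. Arguing as for \eqref{eq:SQ}, with $\bm O$ built from $L-2$ vectors, and using the Cauchy--Schwarz inequality and \eqref{eq:O}, we get $\PP[T_1>p,T_2>p]\le\PE\,Q(\bm O/p)^2=O(t^{2/\eta})$. Therefore
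\[
\Var Y_1(\eta)=L\,\PE\psi_\eta(T_1)^2+O\{(Lt^{1/\eta})^2\}.
\]
The remainder is $o(\PE D_1)$, as $\PE D_1$ is of exact order $Lt^{1/\eta}=(s/p)t^{1/\eta-1}\to0$. By \eqref{eq:S}, given $T_1>p$, the variable $\log(T_1/p)$ is asymptotically an exponential variable $E$ with mean $\eta$, censored at $a=\log(1/p)$. A direct calculation gives $\PE(E\wedge a-\eta\un\{E\le a\})^2=\eta^2\,\PP[E\le a]$. So the ratio tends to $\eta^2$.

\emph{(iii)} We work within the first block. Define $N$, $w_\alpha$ and $w_j$ with $(L,m)$ in place of $(n,m)$, where now $m=Lt=s/p\to\infty$. Lemma~\ref{le:local} applies, because $\sqrt m\,t^\gamma\to0$. Put $z=w_\alpha-\sum_j\dot\rho_jw_j$. We claim that for $y\in[p,1]$ and $x=p/y$,
\begin{equation}\label{eq:claim}
m^{-1/2}\{K(x)-m\rho y\}-z(y)\to0\quad\text{in }L^2,
\end{equation}
the $L^2$ norms being bounded uniformly in $y$. To prove this, we pass from $K(x)$ to $\PE^*K(x)$, then to $N(my)$, and then to $z(y)$.

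Let $\Gamma$ and $\Gamma'$ be independent copies of the number of Bernoulli$(x)$ trials needed for $s$ successes. Their mean is $s/x=my$ and their variance is $O(s)$. With $\pi_i=\PP^*[T_i>x]$ and $\pi_{ij}=\PP^*[T_{ij}>x]=\PP[\Gamma\ge R_{ij}]$, we have $\pi_i(1-\pi_i)\le\sum_j\pi_{ij}(1-\pi_{ij})$. Hence
\[
\Var^*K(x)\le|\alpha|\sum_{l\ge1}\PP[\Gamma\ge l]\,\PP[\Gamma'<l]=\tfrac12|\alpha|\,\PE|\Gamma-\Gamma'|=O(\sqrt s)=o(m).
\]

To compute $\PE^*K(x)$, we may give each observation $l$ a single mark, used for all $i$. Go down the ranking of coordinate $j$, continued if necessary by fictitious observations with marks of their own. Let $\Gamma_j$ be the position of the $s$-th mark below $x$. Then $T_{ij}>x$ if and only if $R_{ij}\le\Gamma_j$, so $\PE^*K(x)=\PE^*N(\bm\Gamma)$, and under $\PP^*$ each $\Gamma_j$ has the law of $\Gamma$. Thus $\bm V=(\bm\Gamma-my\one)/\sqrt m$ satisfies $\PE^*\bm V=\bm0$ and $\PE^*\|\bm V\|^2\le C$. By Lemma~\ref{le:local} and differentiability,
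\[
m^{-1/2}\{N(my\one+\sqrt m\,\bm v)-N(my)\}=\sum_j\dot\rho_jv_j+o_\PP(1)
\]
uniformly over bounded $\bm v$. For all $\bm v$, the left-hand side is at most $\sum_j(|v_j|+1)$ in absolute value. Substitute $\bm v=\bm V$, truncate at $\|\bm V\|\le C'$, and let $n$ and then $C'$ tend to infinity. It follows that $m^{-1/2}\{\PE^*K(x)-N(my)\}$ is bounded and tends to zero in probability, hence in $L^2$.

Finally, $m^{-1/2}\{N(my)-m\rho y\}-z(y)\to0$ in probability by Lemma~\ref{le:local}. This variable is bounded in $L^4$, uniformly in $y$, by binomial moment bounds and
\[
\bigl|N(my)-\#\{i:\bm U_i\le ty\one\}\bigr|\le\sum_j\bigl|\#\{i:U_{ij}\le ty\}-\lfloor my\rfloor\bigr|.
\]
So it tends to zero in $L^2$ as well, and \eqref{eq:claim} is proved.

Now $D_1=K(p)-K(1)$ and $Y_1(1)=\int_p^1K(x)\ud x/x-D_1$. Put $I_p(f)=\int_p^1f(y)\ud y/y-f(1)+f(p)$, which vanishes at $f(y)=y$. By \eqref{eq:claim}, $\PE D_1/m\to(1-p)\rho$, and $m^{-1/2}Y_1(1)-I_p(z)\to0$ in $L^2$. The covariance function of $z$ converges boundedly to that of $Z$. Hence the ratio tends to
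\[
\sigma_p^2=\frac{\Var I_p(Z)}{(1-p)\rho}.
\]
By self-similarity, $I(Z)-I_p(Z)=\int_0^pZ(y)\ud y/y-Z(p)$ has the law of $\sqrt p\,I(Z)$. As $\Var I(Z)=\rho\sigma^2$, the triangle inequality in $L^2$ gives the bounds on $\sigma_p$.
\end{proof}

\subsection{Serial dependence and CLEF}

\begin{proof}[Proof of Proposition~\ref{pr:mix}]
If $l$ pieces of the series are successively at least $g$ time units apart, their joint law is within $(l-1)\beta(g)$ in total variation of the product of their laws \cite{Eb}. So the retained parts of the $B$ stretches can be coupled with independent copies, outside an event of probability at most $B\beta(g)$. Define $\tau^*_\alpha(\vartheta)$ from these copies, with the same marks. The summands $Y_b(\vartheta)$ are then independent and identically distributed, with mean $\mu$ and variance $v^2$, say.

For the same reason, the law of each block is within $L\beta(g)$ of that of an independent sample from $F$. The conditional means in Lemma~\ref{le:mom} are bounded functions of the block, and $BgL\beta(g)\le1$. Therefore
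\[
B|\mu|\le\bar k|\theta-\vartheta|+2\omega,\qquad B\,\PE D_1\ge\bar k-s/p.
\]
We may assume $\eps\le1/2$, and then $\bar k-s/p\ge\bar k/2$. Lemma~\ref{le:mom}, applied to the $g$ blocks of a stretch, gives $Bv^2\ge(1\wedge\vartheta)^3\bar k/(512s^2)$. Hence $\eps_0\le Cg\eps$ and $\Delta_0\le C(\Delta+\eps)$, and Lemma~\ref{le:self} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:clef}]
Every subgroup of a member of $\mathbb M$ with at least two elements belongs to $\mathbb M$. So $\mathbb M\subset\widehat{\mathbb M}$ as soon as $\tau_\alpha(1)>-x$ for all $\alpha\in\mathbb M$. In both cases $k_*\to\infty$ and $\Delta_*\to0$, so $A\log(2a)t^\gamma\to0$ and Proposition~\ref{pr:bias} applies. At $\vartheta=1$, it gives $g\eps\le Ck_*^{-1/2}$ and $\Delta\le C\Delta_*$, uniformly over $\mathbb M$. By Proposition~\ref{pr:mix} and a union bound,
\[
\PP[\mathbb M\not\subset\widehat{\mathbb M}]\le B\beta(g)+N\{1-\Phi(x)\}\exp\bigl[C\{(1+x)^3k_*^{-1/2}+(1+x)\Delta_*\}\bigr].
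\]
In case (i), $N\{1-\Phi(x)\}=\delta$ and $x=O(\sqrt{\log(2N)})$, so the exponent tends to zero. In case (ii), the exponent is $o(\log N)$, while $N\{1-\Phi(x)\}\le N^{-\kappa/2}$.
\end{proof}

\end{document}
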